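\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the finite cyclicity of two-saddle cycles
of planar vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent MSC: 34C07, 37G15

\begin{abstract}
We give a short, self-contained proof of Gavrilov's theorem that a
two-saddle cycle has finite cyclicity in every finite-parameter analytic
family of planar vector fields. The limit cycles are counted by one Cauchy
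integral along the boundary of a fixed half-disc.
\end{abstract}

\section{Introduction}

Let
\[
X_\lambda=P(x,y,\lambda)\frac{\partial}{\partial x}
        +Q(x,y,\lambda)\frac{\partial}{\partial y},
\qquad \lambda\in(\R^N,0),
\]
be a family of plane vector fields, with $P$ and $Q$ real analytic in all
their arguments. The cyclicity of a limit periodic set $\Gamma$ of $X_0$
measures how many limit cycles of $X_\lambda$ can converge to $\Gamma$ as
$\lambda\to0$. Roussarie conjectured that it is always finite, and reduced
the existence of a uniform bound in Hilbert's 16th problem to this
conjecture \cite{R98}.

By a \emph{$k$-saddle cycle} we mean a simple closed curve made of $k$
distinct hyperbolic saddles and $k$ orbits which join them in cyclic order.
Finite cyclicity was proved for $k=1$ by Roussarie \cite{R86,R89}, and for
$k=2$ by Gavrilov \cite{G13}.

\emph{Our aim is to give a simpler proof of the case $k=2$}, stated below as
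Theorem~\ref{main}. Nothing is assumed about the hyperbolic ratios, the
deformation, or the existence of a return map for $X_0$.

The special cases known before \cite{G13} are surveyed there and in
\cite{R98}. Elementary polycycles in generic smooth families were treated by
Ilyashenko and Yakovenko \cite{IY} and by Kaloshin \cite{Kal}. Mourtada's
preprint \cite{M} deals with monodromic $k$-saddle cycles for all $k$, by
means of quasi-analytic algebras and a desingularization. A recent preprint
of OpenAI \cite{O} announces a uniform bound for polynomial vector fields of
each degree. We use none of these results.

The closest work is \cite{G13} itself. Its method goes back to \cite{G11} and
was applied further in \cite{BG,GI}. Gavrilov derives a monodromy formula for
the Dulac map, and deduces that the zero locus of its imaginary part consists
of smooth analytic arcs. These arcs bound a domain which moves with $\lambda$
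and whose shape depends on the hyperbolic ratios. After a perturbation which
removes zeros from the singular points of the boundary, he applies the
argument principle in this domain, and bounds the variation of the argument
by Gabrielov's theorem.

We keep two ideas from that proof. The first, due to Petrov \cite{P}, is that
real zeros are controlled by the imaginary part along the boundary of a
complex domain. The second, due to Gavrilov, is that for Dulac maps this
imaginary part is governed by the holonomy of the separatrices, which is
analytic in $\lambda$. The simplification comes from three changes.
\begin{itemize}
\item We use the holonomy along a \emph{half} turn. It turns the Dulac map on
the negative axis into the real Dulac map of the adjacent quadrant
(Lemma~\ref{half}). This observation replaces both the monodromy formula and
the study of the zero locus as an analytic set.
\item We compose the two Dulac maps, in a suitable order, instead of
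subtracting them. The domain can then be a half-disc independent of $\lambda$.
\item We replace the argument principle by an orthogonality relation
(Lemma~\ref{signs}), which is insensitive to zeros on the boundary. No
perturbation and no variation of the argument are needed.
\end{itemize}
Besides basic complex analysis and differential equations, the proof uses two
classical facts: the separatrices of a saddle are analytic, and the ring of
convergent power series is Noetherian.

Section~\ref{dulac} contains the four lemmas we need. Section~\ref{one}
illustrates them on a one-saddle cycle and may be skipped. The theorem is
proved in Section~\ref{two}.

\section{The Dulac map}\label{dulac}

All maps below depend on $\lambda$, which we usually omit from the notation.
The parameter is real and close to $0$. A variable is called \emph{small} if
its modulus is below a positive bound independent of $\lambda$.

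A hyperbolic saddle of $X_0$ persists, and its two separatrices are
transversal analytic curves which depend analytically on $\lambda$
\cite{BB,MM}. Take them as coordinate axes. After division by a positive
function, the field becomes
\begin{equation}\label{saddle}
\dot x=x,\qquad \dot y=-a(x,y,\lambda)\,y,\qquad \alpha:=a(0,0,0)>0,
\end{equation}
with $a$ real analytic. The constant $\alpha$ is the hyperbolic ratio at
$\lambda=0$. Fix any $\varepsilon\in(0,1/6]$. By rescaling $x$ and $y$ we may
assume that $a$ is holomorphic near the bidisc $|x|,|y|\le2$, and that
\begin{equation}\label{close}
|a/\alpha-1|\le\varepsilon,\qquad |\alpha/a-1|\le\varepsilon
\end{equation}
there, for all complex $\lambda$ close to $0$.

The orbit through $(z,1)$, $0<z<1$, meets the line $x=1$ at a point
$(1,\D(z))$. This defines the \emph{Dulac map} $\D$. It is increasing, and we
put $\D(0)=0$. Reversing time and exchanging $x$ and $y$ gives a system of
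the same kind, with $1/a$ and $1/\alpha$ in place of $a$ and $\alpha$. Its
Dulac map is $\D^{-1}$.

\subsection{Analytic continuation}

Let $\C_\bullet$ be the Riemann surface of the logarithm. The domain
\[
\Omega=\{e^\zeta:\ |\Im\zeta|<-\tfrac14\Re\zeta\}\subset\C_\bullet
\]
contains every sector of bounded opening and small enough radius. Continuing
$\D$ in the logarithmic chart is a classical device, see Ilyashenko
\cite{I}. We need only a crude estimate.

\begin{lemma}\label{cont}
The Dulac map extends to a map $\Omega\to\C_\bullet$, analytic in
$(z,\lambda)$, such that
\[
\D'(z)\ne0,\qquad |\D(z)|\le|z|^{\alpha/2},\qquad
|\arg\D(z)-\alpha\arg z|\le3\varepsilon\alpha\,|\arg z|.
\]
\end{lemma}

\begin{proof}
Let $\zeta$ belong to the wider sector $W=\{|\Im\zeta|<-\Re\zeta\}$. In
complex time $s$, the solution of \eqref{saddle} starting at $(e^\zeta,1)$ is
\[
x=e^{\zeta+s},\quad y=e^{\eta(s)},\qquad\text{where}\quad
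\eta'=-a(x,y,\lambda),\quad\eta(0)=0.
\]
Follow it along any segment issuing from $0$ in the triangle
\[
K_\zeta=\{s:\ |\Im s|\le\Re s\le-\Re\zeta\}.
\]
There $|x|\le1$. As long as $|y|\le2$, condition \eqref{close} gives
\begin{equation}\label{eta}
|\eta(s)+\alpha s|\le\varepsilon\alpha|s|\le\tfrac{\alpha}{2}\Re s,
\end{equation}
and hence $|y|\le1$. So the solution never leaves the unit bidisc. It is
therefore holomorphic on all of $K_\zeta$, and it depends holomorphically on
$(\zeta,\lambda)$.

Put $L(\zeta)=\eta(-\zeta)$. For real $\zeta$ this is $\log\D(e^\zeta)$, so
$\D(e^\zeta)=e^{L(\zeta)}$ is the required continuation. By \eqref{eta},
\[
\Re L(\zeta)\le\tfrac\alpha2\Re\zeta,\qquad
|L(\zeta)-\alpha\zeta|\le\varepsilon\alpha|\zeta|\qquad(\zeta\in W).
\]
The first inequality is the bound on $|\D|$. If $e^\zeta\in\Omega$, the disc
of radius $|\zeta|/2$ about $\zeta$ lies in $W$, so the second inequality and
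Cauchy's estimate give $|L'(\zeta)-\alpha|\le3\varepsilon\alpha$. In
particular $L'\neq0$. Integrating from $\Re\zeta$, where $L$ is real, to
$\zeta$ gives the bound on the argument.
\end{proof}

\subsection{Half-turn holonomy of a separatrix}

For $k\in\Z$, let $h_k$ be the map $y(0)\mapsto y(k\pi)$ defined by the
equation
\begin{equation}\label{hol}
\frac{dy}{d\theta}=-i\,a(e^{i\theta},y,\lambda)\,y .
\end{equation}
This is the holonomy of the separatrix $y=0$ along $k$ half turns of the
circle $x=e^{i\theta}$. Since $y\equiv0$ is a solution, $h_k$ is a
biholomorphism near $0$ which fixes $0$ and is analytic in $\lambda$.

\begin{lemma}\label{half}
If $z$ is small and $\arg z=k\pi$, then $h_k(\D(z))$ is real.
\end{lemma}

\begin{proof}
Write $z=e^\zeta$ with $\zeta=u+k\pi i$, and evaluate the solution of the
preceding proof at the point $s=-u$ of $K_\zeta$ in two ways. Along the
segment $s=-\zeta+i\theta$, with $\theta$ going from $0$ to $k\pi$, we have
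$x=e^{i\theta}$, and $y$ solves \eqref{hol} with initial value $\D(z)$. So
the value of $y$ at $s=-u$ is $h_k(\D(z))$. Along the segment $[0,-u]$ we
follow the real orbit through $((-1)^ke^u,1)$. So this value is real.
\end{proof}

As $\D'\ne0$, the function $r=h_k(\D(z))$ is a strictly monotone real
coordinate on the ray $\arg z=k\pi$, and it tends to $0$ with $z$. In this
coordinate the Dulac map becomes $h_k^{-1}(r)$, which is analytic in
$(r,\lambda)$ \emph{at $r=0$ as well}.

\subsection{The points where the Dulac map is real}

Denote by $g_k$ the maps $h_k$ of the time-reversed system. They are defined
near $0$ on the section $y=1$.

\begin{corollary}\label{locus}
Let $v_0\in\C_\bullet$ be small, with $|\arg v_0|\le2\pi$ and $\D(v_0)$ real.
Then there is an integer $k$ with $|k|\le3\alpha$ such that, for $v$ near
$v_0$,
\[
\Im\D(v)=0\iff\Im g_k(v)=0 .
\]
\end{corollary}

\begin{proof}
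We have $\arg\D(v_0)=k\pi$, where $|k|\le3\alpha$ by Lemma~\ref{cont}. Let
$\E$ be the continued Dulac map of the reversed system. By Lemma~\ref{cont},
$\E\circ\D$ is defined on a sector $|\arg v|<3\pi$ of small radius. It is the
identity on the positive axis, hence on the whole sector. Near $\D(v_0)$ the
map $g_k\circ\E$ is biholomorphic, and by Lemma~\ref{half} it is real at real
points. Therefore, near $\D(v_0)$, it is real only at real points. Apply this
at the point $\D(v)$.
\end{proof}

\begin{remark}
We have $\overline{h_k(y)}=h_{-k}(\bar y)$ and $h_{-k}^{-1}\circ h_k=h_{2k}$.
So $h_k(y)$ is real exactly when $h_{2k}(y)=\bar y$. This is the form of the
equation by which the zero locus is described in \cite[Lemma 2]{G13}. The
half turn solves that equation explicitly.
\end{remark}

\subsection{Two ways of counting zeros}

Let $\Delta=\{z:\ |z|<R,\ \Im z>0\}$. We say that a real function \emph{keeps
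its sign} on an arc if it is nonnegative on the whole arc or nonpositive on
the whole arc. The next lemma is a form of the Petrov trick. Its proof is the
classical argument for the variation-diminishing property of the Cauchy
kernel, see \cite{Kar}; compare also \cite{GLT}.

\begin{lemma}\label{signs}
Let $F\not\equiv0$ be continuous on $\overline\Delta$, holomorphic in
$\Delta$, and real on an open interval $I\subset(-R,R)$. Suppose that $m$
points cut $\partial\Delta$ into arcs on each of which $\Im F$ keeps its
sign. Then $F$ has at most $m+2$ zeros in $I$, counted with multiplicity.
\end{lemma}

\begin{proof}
Use the conformal map $z\mapsto\bigl((R+z)/(R-z)\bigr)^2$ to regard $F$ as a
bounded continuous function on the closed upper half-plane. By reflection,
$F$ is holomorphic across $I$. If $F$ has $m+3$ zeros in $I$, let $p$ be the
monic polynomial with these roots. Then $F/p$ is continuous on the closed
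half-plane.

The function $\Im(F/p)$ vanishes on $I$, and $p$ has constant sign on each
side of $I$. Hence the $m$ given points, together with one point of $I$, cut
$\R$ into intervals on which $\Im(F/p)$ keeps its sign. So there is a real
polynomial $q\ne0$ of degree at most $m+1$ with $q\,\Im(F/p)\ge0$ on $\R$.
Since $qF/p=O(|z|^{-2})$, Cauchy's theorem gives
\[
\int_\R q\,\Im(F/p)\,dx=\Im\int_\R\frac{qF}{p}\,dx=0 .
\]
Thus $F$ is real on $\R$. By reflection and Liouville's theorem it is
constant, hence zero, which is a contradiction.
\end{proof}

The last lemma is the well-known reason why periodic orbits have finite
cyclicity \cite{FP,R98,Y}. We recall a proof, based on an argument of
de la Vall\'ee Poussin.

\begin{lemma}\label{analytic}
Let $J$ be a compact interval, and let $f(r,\lambda)$ be real analytic near
$J\times\{0\}$. Then the number of isolated zeros of $f(\cdot,\lambda)$ in
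$J$ is bounded for $\lambda$ close to $0$.
\end{lemma}

\begin{proof}
By compactness it suffices to work near one point $(r_0,0)$. The ring of
analytic germs at this point is Noetherian. So for some $n\ge1$ the
$r$-derivatives of $f$ satisfy $f^{(n)}=\sum_{j<n}b_jf^{(j)}$ near $(r_0,0)$,
with $|b_j|\le B$. Take a short closed interval about $r_0$, of length
$l\le1$ with $nBl<1$, and let $\|\cdot\|$ be the maximum norm on it. If
$f(\cdot,\lambda)$ has $n$ zeros there, then by Rolle's theorem each
$f^{(j)}$ with $j<n$ has a zero there. Hence
$\|f^{(j)}\|\le l\|f^{(j+1)}\|$ for $j<n$, and so
$\|f^{(n)}\|\le nBl\|f^{(n)}\|$. This forces $f^{(n)}=0$, and then
$f(\cdot,\lambda)\equiv0$ on the interval.
\end{proof}

\section{Cyclicity of one-saddle cycles}\label{one}

The limit cycles near a one-saddle cycle are given by isolated zeros in
$(0,R)$ of $\psi=\D-S$. Here $S$ is the transport map along the loop, against
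the flow, and is real analytic in $(z,\lambda)$ near $(0,0)$. For small $R$,
Lemma~\ref{cont} extends $\psi$ to $\overline\Delta$. On $[0,R]$ we have
$\Im\psi=0$. On the semicircle, $\Im\psi$ is analytic in $(\arg z,\lambda)$.
On $[-R,0]$ we have $\Im\psi=\Im h_1^{-1}(r)$, which is analytic in
$(r,\lambda)$. By Lemma~\ref{analytic}, a bounded number of points cut
$\partial\Delta$ into arcs on which $\Im\psi$ keeps its sign.
Lemma~\ref{signs} now gives Roussarie's theorem \cite{R86,R89}.

\section{Cyclicity of two-saddle cycles}\label{two}

\begin{theorem}[Gavrilov \cite{G13}]\label{main}
Let $X_\lambda$, $\lambda\in(\R^N,0)$, be an analytic family of analytic
plane vector fields, and let $\Gamma$ be a two-saddle cycle of $X_0$. There
are a neighborhood $U$ of $\Gamma$ and numbers $M$ and $\delta>0$ such that,
for $|\lambda|<\delta$, the field $X_\lambda$ has at most $M$ limit cycles in
$U$, counted with multiplicity.
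\end{theorem}

Let $p_1,p_2$ be the saddles and $\alpha_1,\alpha_2$ their hyperbolic ratios.
Reversing time inverts both ratios. So, after renumbering the saddles and
reversing time if necessary, we may assume that
\[
\alpha_1<1\qquad\text{or}\qquad\alpha_1=\alpha_2=1 .
\]
In the first case we take $\varepsilon$ so small that
$(1+3\varepsilon)\alpha_1<1$.

At each $p_i$ choose coordinates as in Section~\ref{dulac}, such that
$\Gamma$ arrives along the positive $y$-axis and leaves along the positive
$x$-axis. Let $\sigma_i=\{y=1\}$ and $\tau_i=\{x=1\}$ be the entrance and
exit sections, and let $\D_i$ be the Dulac map. The two connections define
transport maps
\[
T:\tau_1\to\sigma_2\quad\text{(along the flow)},\qquad
S:\sigma_1\to\tau_2\quad\text{(against the flow)} .
\]
They are real analytic local diffeomorphisms, analytic in $\lambda$, and they
fix $0$ when $\lambda=0$. They may be increasing or decreasing. The
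displacement map is
\[
\psi(z)=\D_2\bigl(T(\D_1(z))\bigr)-S(z),\qquad
z\in I=\{0<z<R:\ T(\D_1(z))>0\}.
\]
The set $I$ is an open interval, possibly empty, because $T\circ\D_1$ is
monotone.

Given a small $R>0$, take $U$ thin enough and $\lambda$ close enough to $0$.
A periodic orbit in $U$ then follows $\Gamma$. It passes each saddle in the
quadrant $x,y>0$, since otherwise it would tend to the saddle or leave $U$.
It meets $\sigma_1$ only once, by the Jordan curve theorem, and it does so at
a point of $I$. Hence distinct limit cycles in $U$ give distinct isolated
zeros of $\psi$ in $I$, with the same multiplicities.

Let $t=t(\lambda)=T^{-1}(0)$. This is a real analytic function with $t(0)=0$.

\begin{proposition}\label{count}
For every small $R>0$ there are $M$ and $\delta>0$ with the following
property. If $|\lambda|<\delta$ and
\begin{equation}\label{star}
\alpha_1<1\qquad\text{or}\qquad t(\lambda)\ge0,
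\end{equation}
then $\psi$ has at most $M$ isolated zeros in $I$, counted with multiplicity.
\end{proposition}

\begin{proof}
We fix a small $R$ first, and then take $\delta$ small in terms of $R$. For
$z\in\overline\Delta$ put
\[
w=\D_1(z),\qquad v=T(w).
\]
By Lemma~\ref{cont} both are small, continuous on $\overline\Delta$, and
holomorphic in $\Delta$.

\medskip\noindent\emph{Step 1: $\psi$ extends to the half-disc.}
Let $z\ne0$. By Lemma~\ref{cont} we have $0\le\arg w<\pi$ if $\alpha_1<1$,
and $0\le\arg w\le3\pi/2$ if $\alpha_1=1$. In both cases $\arg w=0$ only for
$z>0$. Together with \eqref{star}, this shows that on $\overline\Delta$
\begin{itemize}
\item $w-t$ never lies in the open fourth quadrant;
\item $w=t$ at no more than one point $z_*$, and this point lies in $[0,R]$.
\end{itemize}
Write $T(w)=(w-t)e^{c(w)}$, with $c$ holomorphic in $(w,\lambda)$ near
$(0,0)$. Choose $c$ so that, for real arguments, $\Im c=0$ if $T$ is
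increasing and $\Im c=-\pi$ if $T$ is decreasing. Let $\ell$ be the branch of
the logarithm with $-\pi/4<\Im\ell<7\pi/4$. The formula
\begin{equation}\label{lift}
\log v=\ell(w-t)+c(w)
\end{equation}
lifts $v$ to a continuous map $\overline\Delta\setminus\{z_*\}\to\C_\bullet$,
holomorphic in $\Delta$. We have $0\le\Im\ell(w-t)\le3\pi/2$, and $\Im c$ is
close to $0$ or $-\pi$. Hence $|\arg v|\le2\pi$. On $I$ we have $w>t$ if $T$
is increasing and $w<t$ if $T$ is decreasing, so $\arg v=0$ there.

By Lemma~\ref{cont}, $\D_2(v)$ is defined, and it tends to $0$ as $z\to z_*$.
Thus $\psi=\D_2(v)-S(z)$ is a continuous function on $\overline\Delta$,
holomorphic in $\Delta$, which extends the displacement map. By
Lemma~\ref{signs}, it remains to cut $\partial\Delta$, by a number of points
bounded independently of $\lambda$, into arcs on which $\Im\psi$ keeps its
sign.

\medskip\noindent\emph{Step 2: the semicircle.}
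For $\lambda=0$ and $z=Re^{i\theta}$, $0\le\theta\le\pi$, the point $w-t=w$
is nonzero and lies in the open domain of $\ell$. So by \eqref{lift} and
Lemma~\ref{cont}, $\Im\psi(Re^{i\theta})$ is analytic in $(\theta,\lambda)$
near $[0,\pi]\times\{0\}$. We cut the semicircle at its ends and at the
isolated zeros of this function. Their number is bounded by
Lemma~\ref{analytic}.

\medskip\noindent\emph{Step 3: the diameter.}
Here $S(z)$ is real, so $\Im\psi=\Im\D_2(v)$. Let $h_j$ be the holonomies of
Lemma~\ref{half} at $p_1$, and let $g_k$ be those of Corollary~\ref{locus} at
$p_2$. Consider the finitely many functions
\begin{equation}\label{Phi}
\Phi_{jk}(r,\lambda)=\Im\bigl(g_k\circ T\circ h_j^{-1}\bigr)(r),
\qquad j\in\{0,1\},\quad|k|\le3\alpha_2 .
\end{equation}
They are real analytic in $(r,\lambda)$ near $(0,0)$. On the radius
$\arg z=j\pi$ we use the small, strictly monotone real coordinate $r=h_j(w)$
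given by Lemma~\ref{half}. In this coordinate $\Im g_k(v)=\Phi_{jk}(r,\lambda)$.

Cut the diameter at $0$ and at $z_*$, if the latter exists. Cut each radius
also at the points where $r$ is an isolated zero of one of the corresponding
functions $\Phi_{jk}(\cdot,\lambda)$. By Lemma~\ref{analytic} the number of
these points is bounded.

Let $A$ be one of the resulting open intervals, and suppose that $\Im\psi$
vanishes at $z_0\in A$. By Corollary~\ref{locus} there is a $k$ such that
$\Im\psi$ and $\Phi_{jk}$ have the same zeros near $z_0$. As $z_0$ is not a
cut point, it is a non-isolated zero of the analytic function $\Phi_{jk}$.
So $\Phi_{jk}$, and with it $\Im\psi$, vanishes identically near $z_0$. The
zero set of $\Im\psi$ is therefore open and closed in $A$. Hence $\Im\psi$ is
either identically zero or nowhere zero on $A$, and it keeps its sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
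If $\alpha_1<1$, Proposition~\ref{count} applies to all $\lambda$ close to
$0$, and we are done.

Let $\alpha_1=\alpha_2=1$. The proposition covers those $\lambda$ for which
$T^{-1}(0)\ge0$. Apply it also to the family $-X_\lambda$, with the same
sections and with $p_2$ as the first saddle. The maps $\D_1,T,\D_2$ are then
replaced by $\D_2^{-1},T^{-1},\D_1^{-1}$, so this covers those $\lambda$ for
which $T(0)\ge0$. Choose $U$, $M$ and $\delta$ to suit both applications.

If $X_\lambda$ has a periodic orbit in $U$, then $T(w)>0$ for some small
$w>0$. If moreover $T^{-1}(0)<0$, then $T$ has no zero on $[0,w]$, and so
$T(0)>0$. Thus one of the two applications covers every $\lambda$ for which
there is anything to count.
\end{proof}

\section{Concluding remarks}

The zeros of the functions \eqref{Phi} have a geometric meaning. They
correspond to real points near $p_1$ which are carried to real points near
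$p_2$ along a path in a complex leaf. The path makes $j$ half turns around
$p_1$, follows the connection, and makes $k$ half turns around $p_2$. For
$j=k=1$ it plays the role of one half of the figure-eight loop of
\cite{G13,BG}. It stays away from both saddles, which is why the count is
analytic in $\lambda$.

The proof treats the two saddles in complementary ways. Lemma~\ref{half}
describes the image of the real axis under the first Dulac map, and
Corollary~\ref{locus} describes its preimage under the second. With three
saddles, a Dulac map would stand in place of the analytic map $T$ in
\eqref{Phi}, and Lemma~\ref{analytic} would no longer apply. We make no claim
about that case.

\end{document}
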